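\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\HH}{\mathbb{H}^{n+1}}

\begin{document}

\title[Limits of inverse mean curvature flows]{The limiting shapes of inverse mean curvature flows in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hung and Wang found a star-shaped inverse mean curvature flow in hyperbolic space whose rescaled limit is not round. We show that the limit is round only for geodesic spheres, and that it determines the flow up to an isometry and a shift of time. We also give a necessary and sufficient condition for a conformal metric on the sphere to be a limit. The limits are dense and real analytic, but not every analytic metric is a limit. The characterization of round limits extends to weak solutions in all dimensions and to other speeds.
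\end{abstract}

\maketitle

\section{Introduction}
Consider the hyperbolic space $\HH$, $n\geq 2$, with its metric in polar coordinates
\[\bar g=dr^2+(\sinh^2 r)\sigma,\]
where $\sigma$ is the unit round metric on $S^n$. A closed hypersurface is called star-shaped if it is a smooth radial graph about some point, and mean convex if $H>0$. The inverse mean curvature flow $\Sigma_t$ of such a hypersurface exists for all $t\geq 0$ and keeps both properties, and its radial function satisfies
\begin{equation}\label{conv}
r(\cdot,t)-\frac tn\longrightarrow f\quad\text{in }C^\infty(S^n);
\end{equation}
see Gerhardt \cite{Gerhardt} and, for this formulation, Scheuer \cite[Theorem 1.2]{Scheuer}. Hence the induced metrics satisfy
\[e^{-2t/n}g_t\longrightarrow g_\infty=\phi^{-2}\sigma,\qquad \phi=2e^{-f}.\]
Since $|\Sigma_t|=e^t|\Sigma_0|$, the limit of $|\Sigma_t|^{-2/n}g_t$ is $|\Sigma_0|^{-2/n}g_\infty$.

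The limit was at first claimed to be always round. Adapting a construction of Neves \cite{Neves} in spaces of positive mass, Hung and Wang \cite{HW} produced an initial hypersurface for which it is not. Examples for other speeds were later given by Li, Wang and Wei \cite{LWW} and by Pipoli \cite{Pipoli}. To our knowledge, the results so far concern specially chosen initial data, and neither the flows with round limit nor the possible limits have been determined. Our first theorem shows that every hypersurface other than a sphere is an example, and that essentially different flows have different limits.

\begin{theorem}\label{rigid}
Let $\Sigma_t$ and $\Sigma'_t$ be the inverse mean curvature flows of two star-shaped mean convex closed hypersurfaces in $\HH$, with $T=\log(|\Sigma_0'|/|\Sigma_0|)\geq 0$. If the limits of $|\Sigma_t|^{-2/n}g_t$ and $|\Sigma'_t|^{-2/n}g'_t$ are isometric, then an isometry of $\HH$ maps $\Sigma_{T+t}$ to $\Sigma'_t$ for all $t\geq0$. In particular, the limit of $|\Sigma_t|^{-2/n}g_t$ has constant curvature if and only if $\Sigma_0$ is a geodesic sphere.
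\end{theorem}

We say that a positive function $\phi\in C^\infty(S^n)$ is \emph{attained} if $\phi^{-2}\sigma$ is a constant multiple of $g_\infty$ for some star-shaped mean convex flow. The recursion \eqref{recursion} below defines universal differential polynomials
\[P_0(\phi)=\phi,\qquad P_1(\phi)=-\frac{\phi}{2n}\left(\phi\Delta\phi-n|D\phi|^2\right),\qquad P_2(\phi),\ \dots\]
which decide whether $\phi$ is attained. Let $X^1$ be the first coordinate function of $S^n\subset\mathbb{R}^{n+1}$.

\begin{theorem}\label{range}
\begin{enumerate}
\item A positive smooth function $\phi$ is attained if and only if there is a constant $C$ such that
\begin{equation}\label{criterion}
\max_{S^n}|P_k(\phi)|\leq C^{k+1}\quad\text{for all }k\geq0.
\end{equation}
A flow with $g_\infty=\phi^{-2}\sigma$ is given for large $t$ by the convergent series
\[\frac1{\sinh r}=\sum_{k=0}^\infty P_k(\phi)\,e^{-(2k+1)t/n}.\]
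\item The attained functions are $C^\infty$-dense among positive smooth functions.
\item Every attained function is real analytic. The analytic function $\psi=1+\sqrt{2+X^1}$ is not attained. Moreover, for any $\phi\in C^\infty(S^n)$, the set of $\zeta\in\mathbb{R}$ for which $\phi+\zeta\psi$ is attained has Hausdorff dimension zero.
\end{enumerate}
\end{theorem}

Thus in $\mathbb{H}^3$, by uniformization, every metric on $S^2$ is approximated by limits up to scaling and diffeomorphism. By analyticity, a limit that has constant curvature on one open set already comes from a geodesic sphere.

Star-shapedness and mean convexity can be dropped if one uses the weak solutions of Huisken and Ilmanen \cite{HI}.

\begin{theorem}\label{weak}
Let $\Omega\subset\HH$, $n\geq2$, be a nonempty bounded open set with smooth boundary. Its weak inverse mean curvature flow is smooth, star-shaped and mean convex for large $t$. The rescaled limit has constant curvature if and only if the unbounded component of $\HH\setminus\overline\Omega$ is bounded by a geodesic sphere. If $\partial\Omega$ is connected, this means that $\Omega$ is a geodesic ball.
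\end{theorem}

The first assertion is due to Harvie \cite{Harvie} for $n+1\leq7$ and connected boundary, and we follow his method for it; see also \cite{SZ, BEM}. The rigidity statement is the new part. We do not claim that the limit of a general weak flow determines it before it becomes star-shaped.

The reason behind these results is that, in the variable $s=e^{-2t/n}$, the rescaled flow is a uniformly parabolic equation with analytic coefficients on a \emph{finite} interval. The limit is its value at the final time $s=0$, and can be studied like the final value of a solution of the heat equation. We obtain analyticity by the parameter trick of Angenent \cite{Angenent}; see also \cite{EPS}. Condition \eqref{criterion} is a nonlinear counterpart of the solvability criterion for the backward heat equation in Dong and Zhang \cite{DZ}. The function $\psi$ is modeled on Kowalevski's classical divergence example, and the potential theoretic argument for the last part of Theorem \ref{range} follows an idea used by P\'erez-Marco \cite{PM} in small divisor problems. In the last section we extend Theorem \ref{rigid} and the density statement to other speeds.

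\section{A change of time and analyticity along the flow}\label{sec:time}
Subscripts $i,j,k$ on functions, $D$ and $\Delta$ refer to covariant derivatives of $\sigma$. For a radial graph put $y=1/\sinh r$ and $\gamma=\int_r^\infty dx/\sinh x$, so that $\sinh\gamma=y$. The Weingarten map is given by the standard formula (see \cite[Section 3]{HW})
\[h^i_j=\frac{\cosh r\,\delta^i_j+\tilde\sigma^{ik}\gamma_{kj}}{v\sinh r},\qquad v^2=1+|D\gamma|^2,\qquad \tilde\sigma^{ij}=\sigma^{ij}-\frac{\gamma^i\gamma^j}{v^2}.\]
Substituting $\gamma_i=y_i/\sqrt{1+y^2}$, we find
\[\tilde\sigma^{ij}=\sigma^{ij}-\frac{y^iy^j}{1+y^2+|Dy|^2},\qquad h^i_j=\frac{\delta^i_j+y\,\tilde\sigma^{ik}(y_{kj}+y\sigma_{kj})}{\sqrt{1+y^2+|Dy|^2}}.\]
The graphs move with normal speed $V$ if and only if $\partial_t r=vV$, that is,
\begin{equation}\label{speed}
\partial_t y=-y\sqrt{1+y^2+|Dy|^2}\;V.
\end{equation}

Now set $s=e^{-2t/n}$ and $y=\sqrt s\,w$, and write
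\[q=w^2+|Dw|^2,\qquad M^i_j=w\Big(\sigma^{ik}-\frac{s\,w^iw^k}{1+sq}\Big)(w_{kj}+w\sigma_{kj}),\qquad L=M^i_i.\]
Then
\begin{equation}\label{H}
h^i_j=\frac{\delta^i_j+sM^i_j}{\sqrt{1+sq}},\qquad H=\frac{n+sL}{\sqrt{1+sq}},\qquad \partial_ty=-\frac{\sqrt s}{n}(w+2s\,\partial_sw).
\end{equation}
When we take $V=1/H$ in \eqref{speed}, a factor $s$ cancels, and the inverse mean curvature flow becomes
\begin{equation}\label{main}
-\partial_sw=\Phi(s,w):=\frac{w\,(L-nq)}{2\,(n+sL)}.
\end{equation}
The right side is a rational function of $s,w,Dw,D^2w$. It makes sense at $s=0$, and also for negative $s$. We call $w$ \emph{admissible} if $w$, $1+sq$ and $n+sL$ are positive. For $s>0$ this says that the graph is mean convex, and at $s=0$ it says only that $w>0$. For admissible $w$,
\[\frac{\partial\Phi}{\partial w_{ij}}=\frac{n\,w^2(1+sq)}{2(n+sL)^2}\Big(\sigma^{ij}-\frac{s\,w^iw^j}{1+sq}\Big)\]
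is positive definite. So \eqref{main} is parabolic in the direction of decreasing $s$. Constant solutions correspond to geodesic spheres about the origin.

By \eqref{conv}, $w(\cdot,s)\to\phi$ in $C^\infty$ as $s\to0$. Differentiating \eqref{main} repeatedly shows that all derivatives in $s$ converge as well. Hence the flow is a smooth admissible solution on $S^n\times[0,1]$ with $w(\cdot,0)=\phi$.

For any $\phi\in C^\infty(S^n)$, equation \eqref{main} has exactly one formal solution $\sum P_k(\phi)s^k$ with $P_0(\phi)=\phi$. It is given by
\begin{equation}\label{recursion}
(k+1)P_{k+1}(\phi)=-\,\text{coefficient of $s^k$ in }\Phi\Big(s,\sum_{j=0}^kP_j(\phi)s^j\Big).
\end{equation}
The only denominators in $\Phi$ are $1+sq$ and $n+sL$, so $P_k(\phi)$ is a polynomial in $\phi$ and its covariant derivatives. It is homogeneous of degree $2k+1$, because $\Phi(c^{-2}s,cw)=c^3\Phi(s,w)$.

\begin{proposition}\label{analytic}
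Let $w$ be a smooth admissible solution of \eqref{main} on $S^n\times[0,b]$, and let $0<\alpha<1$. Then $s\mapsto w(\cdot,s)\in C^{2,\alpha}(S^n)$ is real analytic on $[0,b)$, the endpoint $0$ included. For small $s\geq 0$ it equals $\sum P_k(\phi)s^k$, where $\phi=w(\cdot,0)$. Each $w(\cdot,s)$ with $0\leq s<b$ is real analytic on $S^n$.
\end{proposition}

\begin{proof}
For $\lambda\in(0,b]$ and $\xi\in\mathfrak{so}(n+1)$, define
\[W_{\lambda,\xi}(\theta,\tau)=w(e^{\tau\xi}\theta,\,b-\lambda\tau),\qquad \tau\in[0,1].\]
Let $K_\xi$ be the Killing field $\theta\mapsto\xi\theta$. Since $\Phi$ commutes with rotations, $W_{\lambda,\xi}$ is a zero of the map
\[\mathcal G(W,\lambda,\xi)=\big(\partial_\tau W-\lambda\Phi(b-\lambda\tau,W)-K_\xi W,\ \ W(\cdot,0)-w(\cdot,b)\big).\]
Here $W$ lies in $C^{2+\alpha,1+\alpha/2}(S^n\times[0,1])$, and the target is $C^{\alpha,\alpha/2}(S^n\times[0,1])\times C^{2,\alpha}(S^n)$.

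Fix $\lambda_0\in(0,b]$. The map $\mathcal G$ is built from bounded multilinear maps and from inversion in the Banach algebra $C^{\alpha,\alpha/2}$. It is therefore real analytic on a full neighborhood of $(W_{\lambda_0,0},\lambda_0,0)$, even when $\lambda_0=b$. Its derivative in $W$ at this point is a linear uniformly parabolic initial value problem with smooth coefficients, which is an isomorphism by Schauder theory. By the analytic implicit function theorem, the nearby zeros of $\mathcal G$ form a family analytic in $(\lambda,\xi)$. Since $w$ is smooth, $W_{\lambda,\xi}$ depends continuously on $(\lambda,\xi)$, so it agrees with this family for $\lambda\leq b$.

Setting $\tau=1$, we see that $(\lambda,\xi)\mapsto w(e^\xi\,\cdot\,,b-\lambda)\in C^{2,\alpha}(S^n)$ is the restriction of an analytic map defined near $(\lambda_0,0)$. Taking $\xi=0$ gives analyticity in $s$. Analyticity on $S^n$ follows because $\xi\mapsto e^\xi\theta$ is an analytic submersion at $\xi=0$. Finally, the Taylor series of $w$ at $s=0$ solves \eqref{main} formally, so its coefficients are the $P_k(\phi)$.
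\end{proof}

\begin{corollary}\label{unique}
Two smooth admissible solutions of \eqref{main} on $S^n\times[0,b]$ that agree at $s=0$ are equal.
\end{corollary}

\subsection{Proof of Theorem \ref{rigid}}
Replacing $\Sigma_t$ by $\Sigma_{T+t}$, we may assume that $|\Sigma_0|=|\Sigma_0'|$. Then $g_\infty$ and $g_\infty'$ are isometric. We may also assume that both flows are star-shaped about the origin.

Regard $\HH$ as the hyperboloid in $\mathbb{R}^{n+1,1}$, and parametrize $\Sigma_t$ by $Y_t(\theta)=(\cosh r,(\sinh r)\theta)$. Then
\[e^{-t/n}Y_t(\theta)=w^{-1}\big(\sqrt{1+sw^2},\theta\big)\longrightarrow\phi(\theta)^{-1}(1,\theta)\quad\text{in }C^\infty.\]
The limit is a cross section $\mathcal C$ of the future light cone, and its induced metric is $g_\infty=\phi^{-2}\sigma$. In particular a cross section is determined by the metric it induces on the space of rays $S^n$.

An isometry from $g_\infty$ to $g'_\infty$ is a conformal diffeomorphism of $S^n$. It is therefore induced by some $A\in O^+(n+1,1)$, and so $A\mathcal C=\mathcal C'$. The maps $e^{-t/n}AY_t$ converge smoothly to a parametrization of $\mathcal C'$. Hence for large $t$ the hypersurface $A\Sigma_t$ is a radial graph about the origin, and its function $w$ converges smoothly to the same limit as that of $\Sigma'_t$. By Corollary \ref{unique}, $A\Sigma_t=\Sigma'_t$ for all large $t$.

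Let $t_*\geq 0$ be the least number such that this equality holds on $[t_*,\infty)$. If $t_*>0$, then $A\Sigma_{t_*}=\Sigma'_{t_*}$ is a radial graph about the origin, so $A\Sigma_t$ is one for all $t\geq t_*-\epsilon$ and some $\epsilon>0$. Corollary \ref{unique} then extends the equality to $[t_*-\epsilon,\infty)$, a contradiction. Thus $t_*=0$.

Geodesic spheres have round limits. Conversely, if the limit has constant curvature, we apply what was just proved with $\Sigma'_0$ a geodesic sphere of area $|\Sigma_0|$. \qed

\section{The construction of flows with a prescribed limit}
We first show that a bound on the values of the $P_k(\phi)$, with no assumption on their derivatives, is enough to produce a solution.

\begin{proposition}\label{converge}
If a positive smooth function $\phi$ satisfies \eqref{criterion}, then $\sum P_k(\phi)s^k$ is a smooth admissible solution of \eqref{main} for small $|s|$.
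\end{proposition}

\begin{proof}
The series defines an analytic map $s\mapsto\bar w(s)\in C^0(S^n)$ near $s=0$. Equation \eqref{main} can be written as
\[(w+2s\,\partial_sw)L=n(wq-2\,\partial_sw).\]
We treat this as an elliptic equation at each fixed $s$. Choose $\Lambda>\max\phi\Delta\phi$ and define
\[\mathcal E(s,W)=(\bar w+2s\,\partial_s\bar w)\,L[s,W]-n\big(\bar w\,q[W]-2\,\partial_s\bar w\big)-\Lambda(W-\bar w),\]
where $L[s,W]$ and $q[W]$ are $L$ and $q$ computed from $W$.

Let $p>n$. Since $W^{2,p}\subset C^1$ and $L$ is affine in the second derivatives, $\mathcal E$ is an analytic map from a neighborhood of $(0,\phi)$ in $\mathbb{R}\times W^{2,p}$ to $L^p$. We have $\mathcal E(0,\phi)=0$, and the derivative in $W$ at this point is
\[\eta\mapsto\phi^2\Delta\eta-2n\phi\langle D\phi,D\eta\rangle+(\phi\Delta\phi-\Lambda)\eta.\]
This is an isomorphism by the maximum principle and elliptic theory. So $\mathcal E(s,W(s))=0$ has an analytic solution $W(s)\in W^{2,p}$ with $W(0)=\phi$. By the same invertibility, there is only one formal power series solution with coefficients in $W^{2,p}$ and constant term $\phi$. The series $\sum P_k(\phi)s^k$ is such a formal solution. It is therefore the Taylor series of $W(s)$, and converges in $W^{2,p}\subset C^{1,\alpha}$ for small $|s|$, where $\alpha=1-n/p$.

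Now $\bar w$ is analytic with values in $C^{1,\alpha}$, and we repeat the argument with $C^{2,\alpha}$ and $C^{\alpha}$ in place of $W^{2,p}$ and $L^p$. The series converges in $C^{2,\alpha}$, so its sum is a classical solution of \eqref{main} for small $|s|$. It is admissible there because $\phi>0$, and smooth by interior parabolic regularity.
\end{proof}

Next we show that \eqref{criterion} can fail for an analytic function. We use the following inequality \cite[Theorem 5.5.4]{Ransford}. If $K\subset\mathbb{R}$ is compact, with logarithmic capacity $\operatorname{cap}K$, then
\begin{equation}\label{cap}
\max_{\zeta\in K}|a_d\zeta^d+\dots+a_0|\geq|a_d|\,(\operatorname{cap}K)^d.
\end{equation}
The capacity of an interval is a quarter of its length. By Frostman's theorem, a compact set of capacity zero has Hausdorff dimension zero.

\begin{lemma}\label{diverge}
For $\psi=1+\sqrt{2+X^1}$ we have $(\max|P_k(\psi)|)^{1/k}\to\infty$.
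\end{lemma}

\begin{proof}
Put $x=X^1$ and $z=\sqrt{2+x}\in[1,\sqrt3]$. A prime denotes $\frac d{dx}=\frac1{2z}\frac d{dz}$. We have $1-x^2=-3+4z^2-z^4$, and for a function $w$ of $x$,
\begin{gather*}
|Dw|^2=(1-x^2)w'^2,\qquad \Delta w=(1-x^2)w''-nxw',\\
w^iw^jw_{ij}=(1-x^2)w'^2\big((1-x^2)w''-xw'\big),\\
L=w\Delta w+nw^2-\frac{s\,w\,(w^iw^jw_{ij}+w|Dw|^2)}{1+sq}.
\end{gather*}
By \eqref{recursion}, each $P_k(\psi)$ is a Laurent polynomial in $z$. If $w$ has degree at most $d$ in $z$, then $\Delta w$, $|Dw|^2$ and $w^iw^jw_{ij}$ have degree at most $d$, $2d$ and $3d$. Giving $s$ degree $-2$, we see by induction that $P_k(\psi)$ has degree at most $2k+1$.

To find the lowest power of $z$, give $z^js^k$ the weight $j+4k$. Let $O_m$ denote any formal series all of whose terms have weight at least $m$. We claim that $w=\sum_{j\leq k}P_j(\psi)s^j$ satisfies $w=1+O_1$. This is clear for $k=0$. If it holds for $k$, then $w'=O_{-1}$ and $w''=O_{-3}$, so
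\[q=O_{-2},\qquad L=-3w''+O_{-2},\qquad sq=O_2,\qquad sL=O_1.\]
It follows that $\Phi(s,w)=-\frac3{2n}w''+O_{-2}$, and hence
\[(k+1)P_{k+1}(\psi)=\frac3{2n}P_k(\psi)''+\big(\text{powers $z^j$ with }j\geq-2-4k\big).\]
This proves the claim for $k+1$. Since $(z^j)''=\frac14j(j-2)z^{j-4}$, it also shows that the coefficient $c_k$ of $z^{1-4k}$ in $P_k(\psi)$ satisfies
\[c_0=1,\qquad c_{k+1}=\frac{3(16k^2-1)}{8n(k+1)}\,c_k.\]
Thus $|c_k|^{1/k}\to\infty$.

For $k\geq1$, the function $z^{-2k-1}P_k(\psi)$ is a polynomial in $1/z$ of degree $6k$ with leading coefficient $c_k$. The variable $1/z$ ranges over $[1/\sqrt3,1]$, whose capacity exceeds $1/10$. By \eqref{cap}, $\max|P_k(\psi)|\geq10^{-6k}|c_k|$.
\end{proof}

\subsection{Proof of Theorem \ref{range}}
(1) By homogeneity, condition \eqref{criterion} is unchanged when $\phi$ is multiplied by a positive constant. Its necessity and the series for the flow follow from Proposition \ref{analytic}. Conversely, if \eqref{criterion} holds, Proposition \ref{converge} gives a smooth admissible solution on some $S^n\times[0,s_0]$ with value $\phi$ at $s=0$. By \eqref{H}, this is a star-shaped mean convex flow for $t\geq t_0=-\frac n2\log s_0$. Restarting the clock at $t_0$ gives $g_\infty=e^{2t_0/n}\phi^{-2}\sigma$.

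(2) Let $\phi>0$ be smooth and fix an integer $m\geq1$. Consider the parabolic problem
\[\partial_\tau W=\Phi(\delta-\tau,W),\qquad W(\cdot,0)=\phi.\]
For $\delta=0$ it has a smooth admissible solution $W^0$ on some interval $0\leq\tau\leq\epsilon$, by short time existence. Apply the implicit function theorem in $C^{2m+\alpha,m+\alpha/2}$, as in Proposition \ref{analytic}. For small $\delta$ we get admissible solutions $W^\delta$ on the same interval, smooth by parabolic regularity, with $W^\delta\to W^0$ in this space as $\delta\to0$. For $0<\delta<\epsilon$, the function $w(\cdot,s)=W^\delta(\cdot,\delta-s)$ solves \eqref{main} on $[0,\delta]$. So $W^\delta(\cdot,\delta)$ is attained, and it tends to $\phi$ in $C^{2m}$.

(3) Attained functions are analytic by Proposition \ref{analytic}, and $\psi$ is not attained by (1) and Lemma \ref{diverge}. Given $\phi$, every $\zeta$ for which $\phi+\zeta\psi$ is attained lies in one of the compact sets
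\[K_N=\{\zeta\in[-N,N]:\ \max|P_k(\phi+\zeta\psi)|\leq N^{k+1}\text{ for all }k\},\qquad N=1,2,\dots\]
At each point of $S^n$, $P_k(\phi+\zeta\psi)$ is a polynomial in $\zeta$ of degree at most $2k+1$, in which $\zeta^{2k+1}$ has coefficient $P_k(\psi)$. If $\operatorname{cap}K_N>0$, then \eqref{cap} gives
\[\max|P_k(\psi)|\leq N^{k+1}(\operatorname{cap}K_N)^{-2k-1},\]
contrary to Lemma \ref{diverge}. So every $K_N$ has Hausdorff dimension zero, and so does their union. \qed

\section{The case of weak solutions}
We recall what we need from \cite[Sections 1--3]{HI}. The weak flow of $\Omega$ is described by a locally Lipschitz function $u$ with $\{u<0\}=\Omega$ and $u\to\infty$ at infinity, which is a weak solution of $\operatorname{div}(\nabla u/|\nabla u|)=|\nabla u|$ outside $\overline\Omega$. Put $E_t=\{u<t\}$ and $\Sigma_t=\partial E_t$.

\smallskip
(a) The sets $E_t$ for $t>0$, and $\{u\leq t\}$ for $t\geq0$, minimize
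\[J(F)=|\partial^*F|-\int_F|\nabla u|\]
under changes with compact support in $\HH\setminus\overline\Omega$.

(b) The arrival time of a smooth flow with $H>0$ is a weak solution. Let $u_1,u_2$ be weak solutions on an open set $U$, continuous on $\overline U$. If $u_1\leq u_2$ on $\partial U$ and $u_2\to\infty$ at infinity, then $u_1\leq u_2$ on $U$. This is \cite[Theorem 2.2]{HI} applied to $\min(u_1,a)-\delta$ and $u_2$, with $a\to\infty$ and $\delta\to0$.

\smallskip
By (a), the sets $E_t$ are almost minimizers of perimeter, uniformly for $t$ in compact subsets of $(0,\infty)$. We use two standard properties of almost minimizers, valid in every dimension \cite{Tamanini}, \cite[Part III]{Maggi}. The reduced boundary has full $\mathcal H^n$ measure in the support of the perimeter measure. If uniform almost minimizers in a bounded region converge in $L^1$ to a smooth domain, then these supports are eventually $C^1$ hypersurfaces, and converge to its boundary in $C^1$.

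We also use a theorem of Li and Wei \cite[Theorem 1.2]{LW}, in the case of zero mass, as in \cite{Harvie}.

\smallskip
(c) A $C^1$ radial graph in $\HH$ with bounded nonnegative weak mean curvature is the uniform limit, as $t\to0$, of a smooth star-shaped mean convex inverse mean curvature flow defined for all $t>0$.

\begin{lemma}\label{restart}
Suppose that $t_0>0$ and that $E_{t_0}$ agrees up to a null set with $G=\{r<\rho(\theta)\}$, where $\rho$ is a positive Lipschitz function. Then $\Sigma_t$, $t>t_0$, is a smooth star-shaped mean convex flow.
\end{lemma}

\begin{proof}
Since $E_{t_0}$ is open, we have $E_{t_0}\subset G$ and $\overline{E_{t_0}}=\overline G$. So $\overline\Omega\subset G$ and $u=t_0$ on $\partial G$. The set $G$ minimizes $J$, and $|\nabla u|$ is bounded near $\partial G$. Varying $\rho$ shows that $\partial G$ has bounded weak mean curvature, and outward variations show that it is nonnegative. Thus $\rho$ is a Lipschitz weak solution of a uniformly elliptic quasilinear equation in divergence form with bounded right side. Difference quotients and the De Giorgi--Nash estimate give $\rho\in C^{1,\alpha}$.

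By (c), there is a smooth flow for $t>t_0$ starting from $\partial G$. It foliates $\HH\setminus\overline G$, and its arrival time tends to $t_0$ at $\partial G$ and to $\infty$ at infinity. By (b), this arrival time equals $u$.
\end{proof}

\subsection{Proof of Theorem \ref{weak}}
We begin with the reflection argument of Chow and Gulliver \cite{CG}, in the form given by Harvie \cite{Harvie}. Let $\overline\Omega\subset B_R$, a ball about the origin. Let $Z$ be an open half-space whose closure misses $\overline{B_R}$, and let $\iota$ be the reflection in $\partial Z$. Applying (b) on $Z\setminus\iota(\overline\Omega)$ gives $u\circ\iota\leq u$ in $Z$. Hence $\langle\nabla u,e\rangle\geq0$ at any point of $\partial Z$ where $u$ is differentiable, $e$ being the normal that points into $Z$.

If $r(x)>R$, such a half-space exists for every point and unit vector near $(x,\partial_r)$. So near $x$, the function $u$ is nondecreasing along an open cone of directions around $\partial_r$. For $t>\max_{\overline{B_{2R}}}u$, the set $E_t$ is therefore the region inside a Lipschitz radial graph. Lemma \ref{restart} now gives the first assertion.

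If the unbounded component of $\HH\setminus\overline\Omega$ is the exterior of a ball, then by (b) the function $u$ is the spherical solution there, and the limit is round.

Conversely, suppose that the limit is round. By Theorem \ref{rigid}, for large $t$ we have $E_t=B_{R(t)}$, where the balls are concentric and $\sinh R(t)=ce^{t/n}$. We move the origin to their center. Let $T\geq0$ be the least number such that $E_t=B_{R(t)}$ for all $t>T$, and put $B=B_{R(T)}$. Then $\{u\leq T\}=\overline B$. We claim that
\begin{equation}\label{touch}
\partial B\subset\overline{E_T},
\end{equation}
where $E_0=\Omega$. Otherwise some point of $\partial B$ has a neighborhood $N$ that misses $\overline{E_T}$, and $u=T$ on $N\cap B$. Since $\partial B$ has positive mean curvature, pushing it slightly inward within $N$ decreases its area and does not change $\int|\nabla u|$. This contradicts (a).

Suppose that $T>0$. Both $E_T$ and $\overline B$ minimize $J$, and $\nabla u=0$ almost everywhere on $\{u=T\}$. Hence $|\partial^*E_T|=|\partial B|$. Since $E_T$ is an open subset of $B$, \eqref{touch} shows that $\partial B$ lies in the support of the perimeter measure of $E_T$. So almost all of $\partial B$ belongs to $\partial^*E_T$. This accounts for the whole perimeter of $E_T$, and therefore $E_T=B$ up to a null set.

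It follows that $E_t\to B$ in $L^1$ as $t\nearrow T$. By the convergence property of almost minimizers, for some $t_0\in(0,T)$ the set $E_{t_0}$ agrees up to a null set with the region inside a $C^1$ radial graph. By Lemma \ref{restart}, the flow is smooth, star-shaped and mean convex for $t>t_0$. Its limit is round, so Theorem \ref{rigid} gives $E_t=B_{R(t)}$ for all $t>t_0$. This contradicts the choice of $T$.

Thus $T=0$. We have $\Omega\subset B$, and $\partial B\subset\overline\Omega$ by \eqref{touch}. So the unbounded component of $\HH\setminus\overline\Omega$ is the exterior of $B$. \qed

\section{The case of other speeds}
Let $\Psi$ be a smooth symmetric function of the principal curvatures, defined on an open symmetric set containing $(1,\dots,1)$. Assume that $\partial\Psi/\partial\kappa_i<0$ and $c=\Psi(1,\dots,1)>0$. We consider flows of radial graphs with normal speed $\Psi$, defined for all $t\geq0$, such that
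\begin{equation}\label{conv2}
r(\cdot,t)-ct\quad\text{converges in }C^\infty(S^n).
\end{equation}
By \cite[Theorem 1.2]{Scheuer}, every star-shaped initial hypersurface with principal curvatures in $\Gamma$ gives such a flow when $\Psi=F^{-p}$ and $0<p\leq1$. Here $\Gamma$ is an open symmetric convex cone containing the positive cone, and $F$ is symmetric, strictly monotone, concave, homogeneous of degree one, positive in $\Gamma$ and zero on $\partial\Gamma$. The case $p=1$ is the class of flows in \cite{Gerhardt}.

\begin{theorem}
For flows with speed $\Psi$ satisfying \eqref{conv2}, the limit of $e^{-2ct}g_t$, taken up to isometry and scaling, determines the flow up to an isometry of $\HH$ and a shift of time. The limit has constant curvature if and only if $\Sigma_0$ is a geodesic sphere. Up to scaling, the limits are $C^\infty$-dense in the conformal class of $\sigma$.
\end{theorem}

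\begin{proof}
Put $s=e^{-2ct}$ and $y=\sqrt s\,w$. By \eqref{speed} and the formula for $h^i_j$ in \eqref{H}, the flow becomes
\[-\partial_sw=\frac{w}{2cs}\left[c-\sqrt{1+sq}\;\Psi\Big(\frac{I+sM}{\sqrt{1+sq}}\Big)\right].\]
The bracket is a smooth function of $s,w,Dw,D^2w$ that vanishes at $s=0$. So the right side is smooth across $s=0$. Its derivative with respect to $w_{ij}$ is $-\frac{w^2}{2c}\tilde\sigma^{ik}\,\partial\Psi/\partial h^k_j$, which is positive definite. As before, \eqref{conv2} makes $w$ smooth up to $s=0$.

Suppose that two solutions agree at $s=s_0\geq0$. On a short interval $[s_0,s_0+\epsilon]$, their difference solves a linear uniformly parabolic equation with smooth coefficients on $S^n$, and it vanishes at the final time $s_0$. By the backward uniqueness theorem of Lions and Malgrange \cite{LM}, it vanishes on the whole interval. By continuation, Corollary \ref{unique} holds for this equation.

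A shift of time multiplies the limit by an arbitrary positive constant, so the proof of Theorem \ref{rigid} gives the first assertion. If the limit is round, we may apply an isometry so that $\mathcal C$ is invariant under $SO(n+1)$. Every rotation of the flow then has the same $\mathcal C$, and coincides with the flow by the same proof. Hence each $\Sigma_t$ is a geodesic sphere. The converse is clear. Finally, the proof of Theorem \ref{range}(2) used only smoothness and parabolicity of the equation near $s=0$, so it applies without change.
\end{proof}

\end{document}
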